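\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\fV}{\mathfrak V}

\begin{document}

\title[Relation modules for finite $W$-algebras]{A short construction of relation modules for finite $W$-algebras of type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Futorny, Ramirez and Zhang which determines the admissible sets of relations for a finite $W$-algebra of type $A$ and attaches Gelfand-Tsetlin modules to them. All defining relations of the algebra are obtained at once, by comparing zeros and poles along paths of at most three steps. Necessity of the admissibility condition comes from a single pole.
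\end{abstract}

\maketitle

\section{Introduction}

Gelfand and Tsetlin \cite{GT} realized the irreducible finite-dimensional $\gl_n$-modules on tableaux with interlacing rows. Brundan and Kleshchev \cite{BK1} presented the finite $W$-algebras $W(\pi)$ of type $A$, among which is $U(\gl_n)$, as quotients of shifted Yangians. Futorny, Molev and Ovsienko \cite{FMO} then extended the Gelfand-Tsetlin formulas to a family of finite-dimensional $W(\pi)$-modules.

One may replace interlacing by another set $\cC$ of inequalities and apply the same formulas to the space $V_\cC([l])$ spanned by those integer shifts of a tableau $[l]$ which satisfy $\cC$. The set $\cC$ is called admissible if this always gives a module. Futorny, Ramirez and Zhang determined the admissible sets for $\gl_n$ in \cite{FRZ1} and for $W(\pi)$ in \cite{FRZ2}. The statement below combines the main theorem of the latter paper, \cite[Theorem 1.1]{FRZ2}, with the characterization \cite[Theorem 3.14]{FRZ2} which carries its content. The terms are defined in Sections \ref{sec-W} and \ref{sec-adm}.

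\begin{theorem}\label{thm-main}
\begin{itemize}
\item[(i)] A pre-admissible set of relations is admissible if and only if each of its adjoining pairs satisfies one of the conditions {\rm (F1)}, {\rm (F2)} of Section \ref{sec-adm}.
\item[(ii)] If $\cC$ is admissible and $[l]$ satisfies $\cC$, then $V_\cC([l])$ is a Gelfand-Tsetlin $W(\pi)$-module on which the Gelfand-Tsetlin subalgebra acts diagonally.
\end{itemize}
\end{theorem}

In \cite[Section 7]{FRZ2} sufficiency is proved by going through seven groups of defining relations. Several groups are split into cases, which are compared with auxiliary modules produced by the relations removal method. That method is used again for necessity. The proof given here needs neither the cases nor the removal method. It has three parts:

\smallskip
\noindent - each defining relation is an identity between weights of short paths of tableaux (Lemma \ref{lem-generic});

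\noindent - a short path which leaves the basis and returns to it has more zeros than poles, so it drops out of the identity (Lemma \ref{lem-key});

\noindent - if (F1) and (F2) fail, an explicit tableau has a pole which the relation between $e_i$ and $f_i$ forbids (Section \ref{sec-nec}).
\smallskip

\noindent Besides the description of $W(\pi)$ and of its Gelfand-Tsetlin subalgebra, we quote only the finite-dimensional formulas of \cite{FMO}. These are also the starting point of \cite{FRZ2}.

Several ingredients are known. Limits from generic tableaux, and the vanishing of particular terms in the limit, are used in \cite{FRZ2}. The passage from finite-dimensional to generic formulas is standard; see for instance \cite{BFFR}. The fact that an inequality between adjacent rows can be crossed in one direction only underlies the description of simple subquotients for $\gl_n$ in \cite{FGR} and \cite{CPR}, and our Section \ref{sec-irr} follows these papers and \cite[Section 4]{FRZ2}. Condition (c) of Theorem \ref{thm-adm} parallels the homogeneity condition of Kleshchev and Ram \cite{KR}. For other algebras, generic Gelfand-Tsetlin formulas are specialized to a subset of patterns in \cite{BMRT} (affine Yangians), and thin modules are studied through the poles of their Cartan eigenvalues in \cite{FM} (quantum toroidal algebras). Our contribution is the uniform count in Lemma \ref{lem-key}, together with the direct proof of necessity.

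\section{Finite $W$-algebras}\label{sec-W}

We work over $\mathbb C$. Let $\pi$ be the pyramid with rows $1\le p_1\le\dots\le p_n$, and put $s_i=p_{i+1}-p_i$. By \cite{BK1}, in the conventions of \cite{FMO}, the algebra $W(\pi)$ is generated by the coefficients of the series
\[
d_i(u)=1+\sum_{r\ge1}d_i^{(r)}u^{-r},\qquad
e_i(u)=\sum_{r>s_i}e_i^{(r)}u^{-r},\qquad
f_i(u)=\sum_{r\ge1}f_i^{(r)}u^{-r},
\]
where $1\le i\le n$ for $d_i$ and $1\le i<n$ for $e_i,f_i$. Put $d_i^{(0)}=1$ and $d_i(u)^{-1}=\sum_{r\ge0}d_i'^{(r)}u^{-r}$. The defining relations are
\begin{gather}
[e_i^{(r)},f_j^{(s)}]=-\delta_{ij}\sum_{t=0}^{r+s-1}d_i'^{(t)}d_{i+1}^{(r+s-t-1)},\label{eq-ef}\\
[d_i^{(r)},d_j^{(s)}]=0,\qquad d_1^{(r)}=0\quad(r>p_1),\notag\\
[d_i^{(r)},e_j^{(s)}]=(\delta_{ij}-\delta_{i,j+1})\textstyle\sum_{t=0}^{r-1}d_i^{(t)}e_j^{(r+s-t-1)},\notag\\
[d_i^{(r)},f_j^{(s)}]=(\delta_{i,j+1}-\delta_{ij})\textstyle\sum_{t=0}^{r-1}f_j^{(r+s-t-1)}d_i^{(t)},\notag
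\end{gather}
together with
\begin{gather*}
[e_i^{(r)},e_i^{(s+1)}]-[e_i^{(r+1)},e_i^{(s)}]=e_i^{(r)}e_i^{(s)}+e_i^{(s)}e_i^{(r)},\\
[e_i^{(r)},e_{i+1}^{(s+1)}]-[e_i^{(r+1)},e_{i+1}^{(s)}]=-e_i^{(r)}e_{i+1}^{(s)},\\
[e_i^{(r)},e_j^{(s)}]=0\quad(|i-j|>1),\\
[e_i^{(r)},[e_i^{(s)},e_j^{(t)}]]+[e_i^{(s)},[e_i^{(r)},e_j^{(t)}]]=0\quad(|i-j|=1),
\end{gather*}
and the four families obtained from these by writing $f$ for $e$ and reversing all products. Apart from \eqref{eq-ef}, which enters the proof of necessity, we use just one feature of this list:
\begin{itemize}
\item[$(*)$] \emph{Each word in a defining relation has at most three letters of type $e$ or $f$, and never three such letters with the same lower index.}
\end{itemize}

\subsection{Gelfand-Tsetlin modules}
Set
\begin{gather*}
A_i(u)=\prod_{j=1}^i(u-j+1)^{p_j}d_j(u-j+1),\\
B_i(u)=(u-i+1)^{s_i}A_i(u)\,e_i(u-i+1),\qquad C_i(u)=f_i(u-i+1)\,A_i(u).
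\end{gather*}
The coefficients of $A_1(u),\dots,A_n(u)$ generate the \emph{Gelfand-Tsetlin subalgebra} $\Gamma$; see \cite{BK2}. A \emph{Gelfand-Tsetlin module} is a finitely generated $W(\pi)$-module which is the direct sum of its generalized $\Gamma$-eigenspaces.

\subsection{Gelfand-Tsetlin formulas}
Let $\fV=\{(k,i,j)\mid 1\le j\le i\le n,\ 1\le k\le p_j\}$. We call its elements \emph{vertices} and denote them by single letters. The vertices with middle index $i$ form the \emph{row} $R_i$. The top row is $R_n$, and $R_0=\emptyset$.

A \emph{tableau} $[l]$ is a family $(l_a)_{a\in\fV}$ of complex numbers; for $a=(k,i,j)$ we also write $l_a=l_{ij}^{(k)}$. It is \emph{noncritical} if the entries in each row $R_i$ with $i<n$ are pairwise distinct. Put $\alpha_i(u;l)=\prod_{a\in R_i}(u+l_a)$. For $a\in R_i$ with $i<n$, let $\delta_a$ be the unit vector at $a$, and put
\[
\beta_a(l)=-\frac{\prod_{c\in R_{i+1}}(l_c-l_a)}{\prod_{b\in R_i\setminus\{a\}}(l_b-l_a)},\qquad
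\gamma_a(l)=\frac{\prod_{c\in R_{i-1}}(l_c-l_a)}{\prod_{b\in R_i\setminus\{a\}}(l_b-l_a)}.
\]
Let $\cB$ be any set of noncritical tableaux. On the space with basis $\cB$, the \emph{Gelfand-Tsetlin formulas} read
\begin{align*}
A_i(u)[l]&=\alpha_i(u;l)[l],\\
B_i(u)[l]&=\sum_{a\in R_i}\beta_a(l)\frac{\alpha_i(u;l)}{u+l_a}[l+\delta_a],\\
C_i(u)[l]&=\sum_{a\in R_i}\gamma_a(l)\frac{\alpha_i(u;l)}{u+l_a}[l-\delta_a],
\end{align*}
where tableaux outside $\cB$ are replaced by zero. Solving for the generators, we get the equivalent form
\begin{equation}\label{eq-GT}
\begin{split}
d_i(u)[l]&=u^{-p_i}\frac{\alpha_i(u+i-1;l)}{\alpha_{i-1}(u+i-1;l)}[l],\\
e_i(u)[l]&=u^{-s_i}\sum_{a\in R_i}\frac{\beta_a(l)}{u+i+l_a}[l+\delta_a],\\
f_i(u)[l]&=\sum_{a\in R_i}\frac{\gamma_a(l)}{u+i-1+l_a}[l-\delta_a],
\end{split}
\end{equation}
with all fractions expanded in $u^{-1}$.

\subsection{Finite-dimensional representations}
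A tableau is \emph{standard} if entries with different upper indices are incongruent modulo $\Z$ and
\begin{equation}\label{eq-standard}
l_{i+1,j}^{(k)}-l_{ij}^{(k)}\in\Z_{\ge0},\qquad l_{ij}^{(k)}-l_{i+1,j+1}^{(k)}\in\Z_{>0}
\end{equation}
for all $(k,i,j)\in\fV$ with $i<n$.

\begin{theorem}[{\cite[Theorem 4.1]{FMO}}]\label{thm-FMO}
The Gelfand-Tsetlin formulas define a $W(\pi)$-module structure on the span of the standard tableaux with a given top row.
\end{theorem}

\section{Admissible sets of relations}\label{sec-adm}

We write relations as arrows. An \emph{arrow} $a\to b$ joins two vertices in adjacent rows, or two distinct vertices of the top row. It is \emph{upward} if $a\in R_i$ and $b\in R_{i+1}$, and \emph{downward} if $a\in R_{i+1}$ and $b\in R_i$. A tableau $[l]$ \emph{obeys} $a\to b$ if $l_a-l_b\in\Z_{\ge0}$, with $l_a\ne l_b$ when the arrow is upward. A \emph{set of relations} $\cC$ is a set of arrows. We regard it as a graph on $\fV$; its components are those of the underlying undirected graph.

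\begin{definition}\label{def-adm}
A tableau $[l]$ \emph{satisfies} $\cC$ if it obeys every arrow of $\cC$, and two entries of a row $R_i$ with $i<n$ differ by an integer only when their vertices lie in the same component. In this case $\cB_\cC([l])$ is the set of tableaux in $l+\sum_{a\notin R_n}\Z\delta_a$ which obey every arrow of $\cC$, and $V_\cC([l])$ is its span. All these tableaux satisfy $\cC$.

The set $\cC$ is \emph{admissible} if every $[l]$ satisfying $\cC$ is noncritical and \eqref{eq-GT} makes each $V_\cC([l])$ a $W(\pi)$-module. These modules are the \emph{relation modules}.
\end{definition}

One may impose the condition on integer differences in the top row too. The results and proofs below are the same under either convention.

Write $a\succ b$ if there is a \emph{chain} $a\to\dots\to b$ of one or more arrows of $\cC$. A vertex $c$ is \emph{between} $a$ and $b$ if $a\succ c\succ b$.

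\begin{definition}
The set $\cC$ is \emph{ordered} if it has no directed cycle and any two distinct vertices in the same row and the same component are comparable under $\succ$. Vertices $a\succ b$ of a row $R_i$ with $i<n$ form an \emph{adjoining pair} if no vertex of $R_i$ is between them.
\end{definition}

The \emph{pre-admissible} sets of \cite{FRZ2} are ordered, since for them $\succ$ is the lexicographic order on each row of each component. The remaining requirements in their definition, such as the absence of crosses, will not be needed.

Suppose that $[l]$ obeys the arrows of $\cC$ and that $a\succ b$. Then $l_a-l_b\in\Z_{\ge0}$, and the difference is positive if some chain from $a$ to $b$ has an upward arrow. This has two consequences. First, $l_a\neq l_b$ if $a,b\in R_i$ with $i<n$, so a tableau satisfying an ordered set is noncritical. Second, if $a$ and $b$ lie in adjacent rows, then $[l]$ obeys $a\to b$, whether or not this arrow belongs to $\cC$. An arrow $a\to b$ between adjacent rows with $a\succ b$ will be called a \emph{wall} of $\cC$.

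For an adjoining pair $a\succ b$ in $R_i$ consider the conditions:
\begin{itemize}
\item[(F1)] $\cC$ contains $a\to c\to b$ and $a\to c'\to b$, for some $c\in R_{i+1}$, $c'\in R_{i-1}$;
\item[(F2)] $\cC$ contains $a\to c$ and $c'\to b$, for some $c\succ c'$ in $R_{i+1}$.
\end{itemize}
In the language of \cite{FRZ2}, a pre-admissible set is a union of indecomposable sets from $\mathfrak F$ exactly when each adjoining pair satisfies one of them. Theorem \ref{thm-main}(i) is therefore contained in the next result, which is proved in Section \ref{sec-proof}.

\begin{theorem}\label{thm-adm}
For an ordered set of relations $\cC$ the following are equivalent:
\begin{itemize}
\item[(a)] $\cC$ is admissible;
\item[(b)] every adjoining pair satisfies {\rm (F1)} or {\rm (F2)};
\item[(c)] whenever $a\succ b$ lie in a row $R_i$ with $i<n$, at least two vertices of $R_{i-1}\cup R_{i+1}$ are between them.
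\end{itemize}
\end{theorem}

\section{Irreducibility of relation modules}\label{sec-irr}

A \emph{step} from a tableau $[m]$ adds $\delta_a$ or $-\delta_a$ for some $a\notin R_n$. Its \emph{coefficient} is $\beta_a(m)$ or $\gamma_a(m)$ respectively. A \emph{path} is a sequence of tableaux joined by steps. Note that if $x\in R_{i+1}$, $y\in R_i$ and $m_x-m_y\in\Z$, then $[m]$ obeys exactly one of $x\to y$ and $y\to x$.

\begin{lemma}\label{lem-zero}
Let $x\in R_{i+1}$ and $y\in R_i$. The numerator of the coefficient of a step from $[m]$ has a vanishing factor indexed by the pair $x,y$ if and only if $x\to y$ is obeyed before the step and not after it.
\end{lemma}

\begin{proof}
Both statements say that $m_x=m_y$ and that the step is $\delta_y$ or $-\delta_x$.
\end{proof}

\begin{lemma}\label{lem-path}
Let $E$ be a set of arrows between adjacent rows, and let $[m]$ and $[m']$ obey $E$, with $m'-m\in\sum_{a\notin R_n}\Z\delta_a$. Then they are joined by a path of tableaux obeying $E$.
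\end{lemma}

\begin{proof}
We use induction on $\sum_a|m'_a-m_a|$. If $m\ne m'$, by symmetry we may assume that $X=\{a\mid m'_a-m_a>0\}$ is nonempty. A directed cycle in $E$ would contain an upward arrow and could not be obeyed. So some $a\in X$ receives no arrow of $E$ from $X$. For each $x\to a$ in $E$ we then have
\[
m_x-(m_a+1)\in m'_x-m'_a+\Z_{\ge0}.
\]
Hence $[m+\delta_a]$ obeys $E$, and it is closer to $[m']$.
\end{proof}

Let $D(m)$ be the set of all downward arrows obeyed by $[m]$. The following theorem contains Theorem \ref{thm-main}(ii).

\begin{theorem}\label{thm-GT}
Let $\cC$ be admissible and let $[l]$ satisfy $\cC$. Then $V_\cC([l])$ is a Gelfand-Tsetlin module, and its basis tableaux are eigenvectors of $\Gamma$ with pairwise distinct characters. It is irreducible if and only if $D$ is constant on $\cB_\cC([l])$.
\end{theorem}

\begin{proof}
A basis tableau is a $\Gamma$-eigenvector whose character determines each row up to permutation. By Lemma \ref{lem-path}, any two basis tableaux are joined by a path of basis tableaux. Along it, an integer difference of two entries of a row $R_i$ with $i<n$ changes by at most $1$ at each step and never vanishes, so it keeps its sign. The entries of such a row in a given class modulo $\Z$ thus occupy the same vertices, in the same order, in all basis tableaux. Hence the characters are distinct, and every submodule is spanned by tableaux.

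Suppose that two basis tableaux have $D(m)=D(m')$. Then they obey the same arrows between adjacent rows, and Lemma \ref{lem-path} joins them by a path of basis tableaux on which $D$ is constant. By Lemma \ref{lem-zero} all its coefficients are nonzero. These are matrix entries of the generators $e_i^{(s_i+1)}$ and $f_i^{(1)}$, so $[m']\in W(\pi)[m]$. As $D$ takes finitely many values, the module is finitely generated. If $D$ is constant, it is irreducible.

If $D$ is not constant, some downward arrow is obeyed by some but not all basis tableaux. By Lemma \ref{lem-zero} and \eqref{eq-GT}, those which obey it span a proper nonzero submodule.
\end{proof}

\begin{remark}
Constancy of $D$ means that every relation between adjacent rows which holds for $[l]$ is forced by $\cC$ on the integer shifts of $[l]$ with the same top row. This is the maximality criterion of \cite[Theorem 1.2]{FRZ2}, with implication between sets of relations understood among these shifts.
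\end{remark}

\section{Proof of Theorem \ref{thm-adm}}\label{sec-proof}

To see that (b) implies (c), let $a\succ b$ lie in $R_i$ with $i<n$. Choose an adjoining pair $a\succ b'$ with $b'=b$ or $b'\succ b$. The two vertices $c,c'$ given by (F1) or (F2) are between $a$ and $b$. It remains to show that (c) implies (a) and that (a) implies (b).

\subsection{Weights of short paths}
Call a sequence of steps $\sigma$, possibly empty, \emph{short} if it has at most three steps and at most two in any one row. Write $|\sigma|$ for the sum of its steps. Starting from a tableau $[m]$, the sequence traces a path. Its \emph{weight} $w_\sigma(m)$ is the product of the coefficients along this path, and is a rational function of $m$.

By \eqref{eq-GT}, each $d_i^{(r)}$ multiplies a tableau by a polynomial in its entries. Each $e_i^{(r)}$ or $f_i^{(r)}$ is a sum over steps in the row $R_i$, where every step is taken with its coefficient times a polynomial. Fix a defining relation $g=0$. By $(*)$ there are polynomials $P_\sigma$, indexed by the short sequences and depending only on $g$, such that for every set $\cB$ of noncritical tableaux and every $[m]\in\cB$,
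\begin{equation}\label{eq-paths}
g[m]=\sum_{\sigma\text{ stays in }\cB}P_\sigma(m)\,w_\sigma(m)\,[m+|\sigma|].
\end{equation}
The sum is over the short sequences whose path from $[m]$ lies in $\cB$.

\begin{lemma}\label{lem-generic}
For every $z$, the rational function $\sum_{|\sigma|=z}P_\sigma w_\sigma$ is zero.
\end{lemma}

\begin{proof}
Fix numbers $\theta_1,\dots,\theta_{p_n}$ which are pairwise incongruent modulo $\Z$. For an integer $M\ge4$ consider the tableaux
\[
m_{ij}^{(k)}=\theta_k+M(i-2j)+y_{ij}^{(k)},\qquad y_{ij}^{(k)}\in\{0,1,\dots,M-4\}.
\]
All differences in \eqref{eq-standard} are at least $4$, so every short path from $[m]$ consists of standard tableaux. By Theorem \ref{thm-FMO} and \eqref{eq-paths}, our function vanishes at $m$. After clearing denominators we have a polynomial which vanishes on a grid with $M-3$ values in each coordinate, for every $M$. Such a polynomial is zero.
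\end{proof}

\subsection{Sufficiency}
Assume (c). Let $[l]$ satisfy $\cC$ and put $\cB=\cB_\cC([l])$. Fix $\varepsilon\in\mathbb C^{\fV}$ with pairwise distinct entries.

\begin{lemma}\label{lem-key}
Let $\sigma$ be short, and let $[m]$ and $[m+|\sigma|]$ belong to $\cB$. Then
\[
\lim_{t\to0}w_\sigma(m+t\varepsilon)=
\begin{cases}
w_\sigma(m)&\text{if the path from $[m]$ stays in $\cB$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Up to sign, and before any cancellation, the numerator and the denominator of $w_\sigma(m+t\varepsilon)$ are products of factors
\[
m'_x-m'_y+t(\varepsilon_x-\varepsilon_y),\qquad x\ne y,
\]
with $[m']$ on the path. At $t=0$ each factor is nonzero or has a simple zero. If the path stays in $\cB$, no factor of the denominator vanishes and the claim is clear. Suppose that it leaves $\cB$. We show that more factors vanish in the numerator than in the denominator.

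Call a wall \emph{broken} if some tableau of the path does not obey it. At least one wall is broken, because the top row does not move and the other arrows of $\cC$ are walls.

\emph{Each broken wall gives a vanishing factor of the numerator.} Let its ends be $x\in R_{i+1}$ and $y\in R_i$. Both ends of the path obey the wall. So the path passes from obeying $x\to y$ to obeying $y\to x$ at some step, either on the way out or on the way back. Lemma \ref{lem-zero} gives a vanishing factor indexed by $x,y$. Different walls have different pairs of ends, so they give different factors.

\emph{At most one factor of the denominator vanishes.} The denominator of a step involves only the row in which the step is made, and that row has distinct entries until it is first changed. A factor can therefore vanish only at the second step made in some row, and a short sequence has at most one such step. Just before it, only one entry of the row has moved, so at most one pair of its entries coincides.

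If no factor of the denominator vanishes, we are done. Otherwise $m'_a=m'_b$ for some $[m']$ on the path and some $a\ne b$ in a row $R_i$ with $i<n$. Then $m_a-m_b\in\Z$, so $a$ and $b$ lie in one component, and we may assume that $a\succ b$. By (c), two distinct vertices $c,c'\in R_{i-1}\cup R_{i+1}$ are between them. One of the walls $a\to c$ and $c\to b$ is upward, so $[m']$ cannot obey both. The same holds for $a\to c'$ and $c'\to b$. Thus two walls are broken, and there are at least two zeros against one pole.
\end{proof}

Now let $[m],[m+z]\in\cB$. Evaluate the identity of Lemma \ref{lem-generic} at $m+t\varepsilon$ and let $t\to0$. By Lemma \ref{lem-key} and \eqref{eq-paths}, the limit is the coefficient of $[m+z]$ in $g[m]$. Hence $g[m]=0$ for every defining relation, and $\cC$ is admissible.

\subsection{Necessity}\label{sec-nec}
Suppose that (b) fails. Choose an adjoining pair $a\succ b$ in $R_i$ which satisfies neither (F1) nor (F2), with $i$ minimal.

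\emph{There is only one chain from $a$ to $b$, and it has two arrows.} The interior of a chain from $a$ to $b$ is nonempty and avoids $R_i$, so it lies entirely above or entirely below $R_i$.

A chain above begins with an arrow $a\to c$ and ends with an arrow $c'\to b$, where $c,c'\in R_{i+1}$. Since (F2) fails we have $c=c'$, and since there are no cycles the chain is $a\to c\to b$. Two such chains would have comparable middle vertices and would give (F2). So there is at most one chain above.

At most one vertex of $R_{i-1}$ is between $a$ and $b$. Otherwise an adjoining pair of $R_{i-1}$ would be between them. By minimality of $i$ it would satisfy (F1) or (F2), and this would put a vertex of $R_i$ between $a$ and $b$. So there is at most one chain below, and it too has two arrows.

Since (F1) fails, the two kinds of chain do not both occur. Thus exactly one vertex $c$ is between $a$ and $b$, and $c\in R_{i-1}\cup R_{i+1}$.

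\emph{A test tableau.} Split $\fV$ into $T=\{a,b,c\}$, the set $U$ of vertices $x\notin T$ with $x\succ b$, and the remaining set $L$. No arrow of $\cC$ goes from $L$ to $U\cup T$, since its tail $x$ would satisfy $x\succ b$. None goes from $T$ to $U$, since its head would be between $a$ and $b$. Let $h(x)=2+\#\{y\mid x\succ y\}$, take an integer $M>\max h$, and put
\begin{gather*}
l_x=h(x)\quad(x\in U),\qquad l_x=h(x)-M\quad(x\in L),\\
l_a=1,\qquad l_b=0,\qquad
l_c=\begin{cases}0&\text{if }c\in R_{i+1},\\ 1&\text{if }c\in R_{i-1}.\end{cases}
\end{gather*}
This tableau obeys all arrows of $\cC$. Add a constant to the entries of each component, taking the constants pairwise incongruent modulo $\Z$ and equal to $0$ on the component of $a$. The resulting tableau $[l]$ satisfies $\cC$, and no entry outside $T$ equals $0$ or $1$.

\emph{A forbidden pole.} Put $\cB=\cB_\cC([l])$. By \eqref{eq-GT}, the series $u^{s_i}d_i(u)^{-1}d_{i+1}(u)$ acts on $[l]$ by
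\[
H(u)=\frac{\alpha_{i+1}(u+i;l)\,\alpha_{i-1}(u+i-1;l)}{\alpha_i(u+i;l)\,\alpha_i(u+i-1;l)},
\]
and the coefficient of $[l]$ in $[e_i^{(s_i+1)},f_i(u)]\,[l]$ is
\[
G(u)=\sum_{\substack{x\in R_i\\ {}[l-\delta_x]\in\cB}}\frac{\beta_x(l-\delta_x)\gamma_x(l)}{u+i-1+l_x}
-\sum_{\substack{x\in R_i\\ {}[l+\delta_x]\in\cB}}\frac{\beta_x(l)\gamma_x(l+\delta_x)}{u+i+l_x}.
\]
If $V_\cC([l])$ were a module, then \eqref{eq-ef} with $r=s_i+1$ would say that the expansion of $G+H$ at infinity has no negative powers of $u$. The rational function $G+H$ would then be a polynomial.

At $u=-i$ the denominator of $H$ has a double zero, coming from $a$ and $b$, while the numerator has a simple zero, coming from $c$. So $H$ has a pole there. A pole of $G$ at $u=-i$ could come only from $x=a$ in the first sum or from $x=b$ in the second. Both terms are absent, because $[l-\delta_a]$ and $[l+\delta_b]$ are critical and so do not belong to $\cB$. Thus $G+H$ has a pole, and $\cC$ is not admissible. This proves Theorem \ref{thm-adm}, and with it Theorem \ref{thm-main}. \qed

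\end{document}
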